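# The Real Dehn Functions of Houghton's Groups $H_3$ and $H_4$ are Quartic and Cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the real Dehn function (the isoperimetric function for filling loops by 2-chains with real coefficients) is quartic for Houghton's group $H_3$ and cubic for $H_4$.

---

Let $\Omega=\{1,2,\dots\}\times\{1,\dots,n\}$ be a union of $n$ rays. Houghton's group $H_n$ consists of the permutations $g$ of $\Omega$ for which there are integers $t_1,\dots,t_n$ such that
$$g(k,p)=(k+t_p,p)\quad\text{for all }p\text{ and all large }k.\tag{1}$$
These groups were introduced in [Ho]. The following facts about them are well known.

1. The map $g\mapsto(t_1,\dots,t_n)$ has image $\mathbb Z^{n-1}$ and locally finite kernel. So $H_n$ is elementary amenable.
2. The group $H_n$ has type $F_{n-1}$ but not type $FP_n$ [Br]. In particular, $H_3$ and $H_4$ are the first two finitely presented groups in the family.
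3. The group $H_n$ acts with finite stabilizers, but not cocompactly, on an $n$-dimensional CAT(0) cube complex [Le].

Let a group $G$ act cellularly, cocompactly and with finite stabilizers on a simply connected combinatorial complex $Y$. The *area* of a finite real 2-chain in $Y$ is the sum of the absolute values of its coefficients. For a real 1-cycle $z$, let $\|z\|$ be the infimum of the areas of the chains with boundary $z$. The *real Dehn function* $\Phi_G(N)$ is the largest value of $\|z\|$ over closed edge paths $z$ of length at most $N$.

We write $f\preceq g$ if $f(N)\le Cg(CN)+CN$ for some constant $C$, and $f\sim g$ if $f\preceq g\preceq f$. Like the ordinary Dehn function $\delta_G$, the function $\Phi_G$ is independent of $Y$ up to $\sim$. Clearly $\Phi_G\preceq\delta_G$. A finitely presented group is hyperbolic exactly when $\Phi_G$ is linear [Mi]. The dependence of filling functions on the coefficients is studied in [LM].

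Lee [Le] proved that $H_n$ satisfies an exponential isoperimetric inequality for $n\ge3$. The Dehn function of $H_3$ is also estimated in the appendix of [DM]. Weis [We] gave a criterion for sublevel sets of CAT(0) cube complexes to have polynomial homological filling functions, and applied it to Higman–Thompson groups. We know of no published sharp isoperimetric inequality for $H_3$ or $H_4$, with any coefficients. We prove the following.

**Theorem 1.** *$\Phi_{H_3}(N)\sim N^4$ and $\Phi_{H_4}(N)\sim N^3$.*

We do not determine the ordinary Dehn functions of these groups. For those, Theorem 1 gives only lower bounds.

The main work is in the upper bounds. We view $H_n$ as acting on $n$ stacks. If a block of items is carried around three stacks, it comes back reversed. After averaging over all orderings of the block, this path becomes a cycle of quadratic area. That is enough for $H_3$. For $H_4$ we must also make the averaging itself cheap, which we do by a recursion with many branches. Random choices are used in [We] to select one good integral filling. Here the average itself is the filling.

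In Section 1 we describe the complex, and in Section 2 we prove the lower bounds. Section 3 reduces the upper bounds to the existence of a coherent family of standard chains. Section 4 treats loops of indistinguishable items and finishes the case of $H_3$. The last two sections concern $H_4$. In Section 5 we fill cycles that move a bounded number of blocks. In Section 6 we construct the standard chains; the main step there is Lemma 8.

A real solution of a finite rational linear system can be approximated by rational solutions. So Theorem 1 can be restated in terms of integral chains.

**Corollary 1.** *There is a constant $C$ with the following property. For every loop $z$ of length $N$ in a fixed Cayley complex of $H_3$ (of $H_4$), some multiple $kz$ with $k\ge1$ bounds an integral chain of area at most $CkN^4$ (at most $CkN^3$). The exponents cannot be lowered.*

## 1. Stacks and Transfers

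From now on $n$ is $3$ or $4$, and $e=7-n$ is the exponent in Theorem 1. The complex below comes from [Br] and [Le].

A *state* is an injection $x\colon\Omega\to\Omega$ of the form (1). We call the points of $\Omega$ *items*. We picture $x$ as $n$ infinite stacks, where stack $p$ contains $x(1,p),x(2,p),\dots$ from the top down. The finitely many remaining items form the *hand*. Their number is the *height* of $x$.

A *pop* moves the top item of a stack to the hand, and a *push* is the inverse of a pop. Pops on different stacks commute. Let $X$ be the cube complex that has one cube for each state and each set of stacks to be popped. Let $X_j$ be the subcomplex spanned by the states of height at most $j$. The group $H_n$ acts by renaming items. It is transitive on the states of each height, and the stabilizer of a state is the symmetric group of its hand.

Write $x\le\beta$ if $\beta$ is obtained from $x$ by pops. Let $T$ be the hand of $\beta$. The states $x\le\beta$ are the ways of putting some items of $T$ on the stacks of $\beta$. They span a finite complex $X(T)$, whose isomorphism type depends only on $T$. We call $\beta$ its *base* and put $X_j(T)=X_j\cap X(T)$. Any two states have a common upper bound, so $X$ is a directed union of such complexes.

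Height is a Morse function in the sense of [BB]. In $X(T)$, the ascending link of every vertex other than the base is a nonempty simplex. Hence $X(T)$ and $X$ are contractible.

The descending link of a vertex of height $j$ is the chessboard complex $M_{n,j}$. Its vertices are the pairs $(a,p)$, where $a$ is an item in the hand and $p$ is a stack. Its simplices are the sets of pairs with distinct items and distinct stacks. Up to homotopy, $X_j$ is obtained from $X_{j-1}$ by coning off these links, and the same holds in $X(T)$.

By [BLVŽ], the complex $M_{n,j}$ is $(\nu-2)$-connected, where $\nu=\min(n,j,\lfloor(n+j+1)/3\rfloor)$, and $M_{3,4}\cong M_{4,3}$ is a torus. Thus the descending links are connected for $j\ge2$, are tori for $j=e$, and are simply connected for $j>e$. It follows that $X_1$ is connected and $Y=X_4$ is simply connected. All norms $\|z\|$ will be computed in $Y$.

For $p\ne q$, the *transfer* $p\to q$ is the path that pops an item from stack $p$ and pushes it on stack $q$. States of height $0$, joined by transfers, form a Cayley graph $\Gamma$ of $H_n$. So it suffices to consider closed paths in $\Gamma$. Let $\Gamma(T)$ be the corresponding graph for $X(T)$.

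**Lemma 1.** *a) If $|T|=e$, then some closed path in $\Gamma(T)$ is nonzero in $H_1(X_{e-1}(T);\mathbb R)$.*

*b) Let $n=4$. Then the real cycle space of $\Gamma(T)$ is spanned by closed paths of the following kinds, where $p,q,r,s$ are distinct:*

1. *one item makes the transfers $p\to q\to r\to p$;*
2. *the commutator of $p\to q$ and $r\to s$;*
3. *the commutator of $r\to s$ and $\sigma=(p\to r)(q\to p)(r\to q)$.*

*The third kind moves three items, so it does not occur when $|T|\le2$.*

**Proof.** The graph $X_1(T)$ is obtained from $\Gamma(T)$ by replacing certain complete graphs on $n$ vertices by stars. So the map $H_1(\Gamma(T))\to H_1(X_1(T))$ is onto, and its kernel is spanned by paths of the first kind.

a) Coning off a torus in $X_{e-1}(T)$ gives a contractible space. Hence $H_1(X_{e-1}(T);\mathbb R)=\mathbb R^2$. The links of heights at least $2$ are connected, so every class comes from $X_1(T)$.

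b) The links of heights at least $4$ are simply connected, so $H_1(X_3(T))=0$. It remains to account for the cycles in links of heights $2$ and $3$.

The link $M_{4,2}$ on items $a,c$ is the edge graph of a cube. Its cycle space is spanned by the 4-cycles
$$(c,r),\ (a,q),\ (c,s),\ (a,p).\tag{2}$$
At height $2$, these give paths of the second kind.

Now take a vertex of height $3$ with hand $\{a,b,c\}$. A loop in $M_{4,3}$ can be pushed off the vertices $(b,\cdot)$, because their links are connected. So the first homology of $M_{4,3}$ is again spanned by the cycles (2). We check that (2) is homotopic in $X_2(T)$ to a path of the third kind.

Denote a state by the list of pushes that produce it from our vertex. The path $\sigma$ leads from $[ap,bq,cr]$ to $[aq,bp,cr]$. It lies in the copy of $X(\{a,b\})$ with base $[cr]$, which is contractible and is contained in $X_2(T)$. So we may replace $\sigma$ by
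$$[ap,bq,cr],\ [ap,cr],\ [cr],\ [aq,cr],\ [aq,bp,cr].$$
Make the same replacement when $c$ is on stack $s$. The pushes and pops of $b$ now use only stacks $p$ and $q$. They commute in $X_2(T)$ with the transfers of $c$, and then cancel. What remains is the cycle (2). ∎

## 2. Lower Bounds

**Lemma 2.** *$N^e\preceq\Phi_{H_n}(N)$.*

**Proof.** Let $|T_0|=e$. By Lemma 1a), there are a closed path $\gamma$ in $\Gamma(T_0)$ and a real 1-cocycle $\omega$ on $X_{e-1}(T_0)$ with $\omega(\gamma)\ne0$. Going around $\gamma$ twice, we may assume that each item is transferred an even number of times. Extend $\omega$ by zero to the other edges of $X(T_0)$. Its coboundary vanishes on every square that does not contain the base.

Replace each item of $T_0$ by a block of $N$ consecutive items, and each transfer of $\gamma$ by $N$ transfers. Every block is reversed an even number of times. So we obtain a closed path $z$ in $\Gamma$ of length $O(N)$.

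Let $T$ be a set containing one item from each block. Forgetting all other items defines a cubical map $\pi_T\colon X\to X(T_0)$, which may collapse edges. It takes $z$ to $\gamma$. Put $\theta=\sum_T\pi_T^*\omega$. Then $\theta(z)=N^e\omega(\gamma)$.

The term for $T$ contributes to the coboundary of $\theta$ on a square only if $T$ is contained in the hand of the highest vertex of that square. For a square of $Y$, this happens for at most four sets $T$. So the coboundary of $\theta$ on $Y$ is bounded independently of $N$. Therefore $\|z\|\ge cN^e$ for some $c>0$. ∎

## 3. Standard Chains

Let $\beta$ be a state. Denote by $\langle\beta\rangle$ the average of all states obtained by pushing the whole hand of $\beta$ on stack $1$, in every possible order. This is a real 0-chain. If the hand is empty, then $\langle\beta\rangle=\beta$.

A family of *standard chains* assigns a real 1-chain $\mu(\beta,\beta')$ to each pair $\beta\le\beta'$. This chain must have boundary $\langle\beta'\rangle-\langle\beta\rangle$ and must involve only states $x\le\beta'$. The family is *coherent* if there is a constant $C$ such that
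$$\|\mu(\beta,\beta')+\mu(\beta',\beta'')-\mu(\beta,\beta'')\|\le C\ell^e\tag{3}$$
whenever $\beta\le\beta'\le\beta''$ and $\beta''$ has height $\ell$.

The next lemma uses the usual reduction to triangles by halving, as in [Gu].

**Lemma 3.** *If a coherent family of standard chains exists, then $\Phi_{H_n}(N)\preceq N^e$.*

**Proof.** Let $x_0,\dots,x_N=x_0$ be a closed path in $\Gamma$. For an interval $I=[s,t]$, let $w_I$ be the subpath from $x_s$ to $x_t$.

An item lying below one that is not moved by $w_I$ is itself not moved. So the items moved by $w_I$ form top segments of the stacks. Popping them from any $x_r$ with $r\in I$ gives the same state $\beta_I$, of height at most $t-s$. If $J\subset I$, then $\beta_J\le\beta_I$. Consider the cycle
$$z_I=w_I+\mu(x_t,\beta_I)-\mu(x_s,\beta_I).$$
For $I=[0,N]$, it is the given path. We prove by induction that $\|z_I\|\le6C(t-s)^e$.

If $t-s=1$, then $z_I$ lies in the complex $X(T)$ of a single item. This is a tree, so $z_I=0$. Otherwise, cut $I$ into intervals $J=[s,r]$ and $J'=[r,t]$ whose lengths differ by at most one. Put
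$$\Delta(x,J)=\mu(x,\beta_J)+\mu(\beta_J,\beta_I)-\mu(x,\beta_I),$$
and define $\Delta(x,J')$ in the same way. Then
$$z_I-z_J-z_{J'}=\Delta(x_s,J)-\Delta(x_r,J)+\Delta(x_r,J')-\Delta(x_t,J').$$
Since $e\ge3$, we have $(r-s)^e+(t-r)^e\le(t-s)^e/3$. By (3) and the inductive hypothesis, $\|z_I\|\le(2C+4C)(t-s)^e$. ∎

## 4. Symmetric Loops

Let the hand of a state be a disjoint union $B\cup D$ with $|D|\le2$. We call the items of $D$ *marked*. Let $Q$ be the quotient of $X(B\cup D)$ by the symmetric group of $B$. Its vertices are states in which the items of $B$ are indistinguishable. Sending each cell of $Q$ to the average of its preimages defines a chain map that does not increase area.

A *run* is either a sequence of transfers $p\to q$ of items of $B$, all with the same $p$ and $q$, or a single push or pop of a marked item. We consider paths in $Q$ that consist of runs and start with no item of $B$ in the hand.

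**Lemma 4.** *For every $K$ there is a constant $C_K$ with the following property. A closed path in $Q$ that consists of at most $K$ runs and uses only three stacks bounds a chain of area at most $C_K(|B|+1)^2$. All vertices of this chain have height at most $4$.*

**Proof.** Call a marked item *active* if the path pushes or pops it. We use induction on the number of active items.

Suppose that there are none. Let $u_1,u_2,u_3$ be the numbers of items of $B$ in the three stacks that have no marked item above them. Between transfers, the sum of these numbers is constant, and they determine the vertex of $Q$. So the path consists of at most $K$ straight segments in a triangular grid of side at most $|B|$. It bounds a sum of at most $|B|^2$ small triangles, with coefficients of absolute value at most $K$.

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the unit vectors. The small triangles are of two types. If the vertices are $v+\varepsilon_i$, then all three transfers pass through $v$, and their sum is the zero chain. If the vertices are $v+\varepsilon_i+\varepsilon_j$ with $i<j$, then the transfers form a hexagon. This hexagon bounds the three squares of $Q$ on these stacks that have highest vertex $v$. At $v$, the hand contains two items of $B$ and at most two marked items. This proves the base case.

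Now let $c$ be active. We may start the path at a moment when $c$ is in the hand. Consider a subpath that pushes $c$ on a stack $p$, follows a path $w$ that does not move $c$, and then pops $c$.

Stack $p$ has the same contents at both ends of $w$. So these ends are also joined by a path $w'$ that uses only the other two stacks, has a bounded number of runs, and moves no inactive marked item. Indeed, at most one other marked item is active. By transferring items of $B$ between the two stacks, we can uncover it, pop it, and put it where it is required.

The closed path $w\,w'^{-1}$ has fewer active items, so we can replace $w$ by $w'$ at quadratic cost. The path $w'$ commutes with the push of $c$ through $O(|B|+1)$ squares of height at most $3$. After this, the push and the pop cancel.

Treat every such subpath in this way. The result has a bounded number of runs, and $c$ stays in the hand throughout. The inductive hypothesis applies again. ∎

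**Lemma 5.** *For $n=3$, a coherent family of standard chains exists.*

**Proof.** Let $\beta$ have hand $B$. Let $\beta_p$ be obtained from $\beta$ by popping an item $c$ from stack $p$. For $0\le k\le|B|$, consider the following path, starting with $B$ on stack $1$.

First pop $c$. If $p=1$, move $B$ to stack $2$ before this pop and move it back afterwards. Then transfer $k$ items from stack $1$ to stack $2$, push $c$ on stack $1$, and transfer the $k$ items back.

Let $\lambda_p(\beta)$ be the average of these paths over all $k$ and all orderings of $B$. Its boundary is $\langle\beta_p\rangle-\langle\beta\rangle$.

For $p\ne q$, consider the cycle
$$\lambda_p(\beta)+\lambda_q(\beta_p)-\lambda_q(\beta)-\lambda_p(\beta_q).\tag{4}$$
Mark the two popped items. The sum of the first two terms is the image of an average of paths in $Q$, each with a bounded number of runs. There is exactly one path for each pair of final positions of the marked items. The same is true for $\lambda_q(\beta)+\lambda_p(\beta_q)$. So (4) is the image of an average of closed paths to which Lemma 4 applies. Its norm is $O((|B|+1)^2)$.

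Define $\mu(\beta,\beta')$ as the sum of the chains $\lambda_p$ along some sequence of pops from $\beta$ to $\beta'$. Two sequences of pops from $\beta$ to $\beta''$ differ by at most $\ell^2$ exchanges of consecutive pops on different stacks. Each exchange changes the chain by a cycle (4) of norm $O(\ell^2)$. This gives (3) with $e=4$. ∎

Lemmas 2, 3 and 5 prove Theorem 1 for $H_3$.

## 5. Block Cycles

In the rest of the paper, $n=4$.

A *configuration* is a state, called the base, together with a partition of its hand into named *blocks*. Empty blocks are allowed. An *arrangement* of a configuration puts all its blocks on the stacks in a specified order. We identify it with the average of the resulting states over all orderings inside the blocks.

The *transfer of a top block* $B$ is the corresponding average of paths of $|B|$ successive transfers. It is a 1-chain leading from one arrangement to another. A *block path* is a sequence of block transfers, and we identify it with the sum of these chains. Thus a block path is described by a path in $\Gamma(T)$, where $T$ is the set of blocks.

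We often use the following observation. Blocks that lie below all the blocks being moved can be regarded as part of the base. To do so, fix their orderings, and average over these orderings afterwards.

**Lemma 6.** *For every $K$ there is a constant $C_K$ with the following property. A closed block path of length at most $K$, on at most $K$ blocks of total size $\ell$, has norm at most $C_K\ell^3$.*

**Proof.** Only finitely many paths in the graphs $\Gamma(T)$ are involved. So it suffices to consider the three kinds of paths in Lemma 1b), with blocks in place of items.

The first kind has a filling of area $O(\ell^2)$ by Lemma 4. The second kind bounds an average of rectangles of area $O(\ell^2)$. Hence closed block paths of bounded length on *two* blocks have fillings of area $O(\ell^2)$. These fillings put at most two items in the hand. So they remain available when one additional item is held there throughout.

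For the third kind, let $A,B,E$ be the top blocks of stacks $p,q,r$. Fix an ordering of $E$. The cycle is then a sum of $|E|$ commutators of the block path $\sigma$ with the transfer $r\to s$ of a single item $c$. It suffices to fill each of them with area $O(\ell^2)$.

The block path $\sigma'=(p\to s)(q\to p)(s\to q)$ has the same ends as $\sigma$, and it also moves only $A$ and $B$. While $c$ is on stack $r$, replace $\sigma$ by $\sigma'$ at cost $O(\ell^2)$. Since $\sigma'$ avoids stack $r$, it commutes with the pop of $c$ at cost $O(\ell)$. While $c$ is in the hand, replace $\sigma'$ by $\sigma$ at cost $O(\ell^2)$. Finally, $\sigma$ avoids stack $s$, so it commutes with the push of $c$ at cost $O(\ell)$. ∎

## 6. Merges and Lifts

Let $d(k)$ be the largest diameter of the transfer graph of at most $k$ items on three or four stacks. Then $k\le d(k)=O(k\log 2k)$. For the upper bound, gather the items on one stack. Put them in any desired order by binary radix sort, dealing them to two other stacks and collecting them in each round. Then distribute them. We fix an integer $m\ge2$ such that
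$$m\,d(3m)\,(4/m)^3\le\tfrac12.\tag{5}$$

We use two *operations* on configurations.

- The *merge* $M(A,B)$ replaces two blocks $A,B$ by their union.
- The *lift* $L(p,a)$, where $a\ge1$, pops $a$ items from stack $p$ of the base and makes them a new block.

The other blocks are called *spectators*. An arrangement is *ready* for $M(A,B)$ if $A$ and $B$ are the top two blocks of stack $1$, in this order. It is ready for $L(p,a)$ if stack $p$ carries no block. If $u$ is ready for an operation $P$, let $Pu$ be the resulting arrangement. Its new block is on top of stack $1$ or stack $p$, respectively.

We shall define a chain $P[u]$ with boundary $Pu-u$. A *realization* of a sequence of operations $P_1,\dots,P_k$ is then a chain
$$\gamma_0+P_1[u_1]+\gamma_1+\dots+P_k[u_k]+\gamma_k,$$
where the $\gamma_i$ are block paths and consecutive ends match. It is enough to define $P[u]$ without spectators, because spectators can be regarded as part of the base.

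**Merges.** If $|A\cup B|\le1$, put $M(A,B)[u]=0$. Otherwise, give the items independent uniform random *digits* from $\{1,\dots,m\}$. Let $A_i$ and $B_i$ be the sets of items of $A$ and $B$ with digit $i$. The arrangement $u$ is the expectation of the arrangement
$$A_1,\dots,A_m,B_1,\dots,B_m$$
on stack $1$. The arrangement $M(A,B)u$ is the expectation of
$$A_1\cup B_1,\dots,A_m\cup B_m.$$
Join these two random arrangements by a realization of $M(A_1,B_1),\dots,M(A_m,B_m)$. Its block paths follow a pattern chosen once and for all. Define $M(A,B)[u]$ to be the expectation of this realization.

The chain being defined occurs in this expectation only when all digits agree. This has probability $m^{1-|A\cup B|}<1$. So the definition is a linear equation that determines the chain uniquely in terms of smaller merges, and its solution has the required boundary. The same equation holds when $|A\cup B|\le1$, since a cycle that moves only one item is zero.

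**Lifts.** Put $L(p,1)[u]=0$. For $a\ge2$, write $a$ as a sum of $j=\min(m,a)$ positive integers $a_i\le\lceil a/m\rceil$. Define $L(p,a)[u]$ as a realization of $L(p,a_1),\dots,L(p,a_j)$ followed by $j-1$ merges that unite the new blocks. Its pattern depends only on $p$ and $j$.

Both constructions are $H_4$-equivariant and move only the items of the new block.

For chains with the same boundary, we write $c\approx c'$ if $\|c-c'\|\le C\ell^3$. Here $\ell$ is the total size of the blocks at the end. The constant $C$ may depend on $m$, on the numbers of blocks and operations, and on the lengths of the block paths, but not on the sizes of the blocks. We always choose block paths whose lengths are bounded in terms of the number of blocks. By Lemma 6, block paths with the same ends are related by $\approx$.

We next describe how to *expand* a realization. Replace each block transfer by two transfers through a third stack. This changes the chain only up to $\approx$. Give random digits to the items of all blocks present at the start, and split each of these blocks into $m$ parts in the order of their digits. A double transfer preserves the order of the parts. So each block path becomes the expectation of a block path between the split arrangements.

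Now replace each merge of split blocks by its $m$ defining merges, and each lift with $a\ge2$ by its defining sequence. Up to $\approx$, the original chain is the expectation of a realization of the expanded sequence. The ends of this realization depend only on the original ends and on the digits.

Call the digit merges and the lifts in the expanded sequence *small*. Let $s$ be the larger of $\lceil\ell/m\rceil$ and the size of the largest digit class. A small operation creates a block of size at most $s$. By the law of large numbers,
$$\mathbb E\,(2s)^3\le(4\ell/m)^3\quad\text{for all large }\ell.\tag{6}$$

The next lemma is the form of induction we need. As in the main recursion of [Gu], it works because the sum of the relevant powers of the sizes decreases by a fixed factor.

**Lemma 7.** *Let $\mathcal F$ be a family of cycles, each with a nonnegative integer size. Assume that cycles of size $0$ vanish and that there are finitely many $H_4$-orbits of each size. Suppose that every $z\in\mathcal F$ of sufficiently large size $\ell$ satisfies*
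$$\|z\|\le C\ell^3+\mathbb E\sum_i\|z_i\|.$$
*Here the sum has at most $m\,d(3m)$ terms, each $z_i$ is a random member of $\mathcal F$ of size at most $\min(\ell,2s)$, and $s$ satisfies (6). Then $\|z\|=O(\ell^3)$ on $\mathcal F$.*

**Proof.** Let $\kappa_R$ be the maximum of $\|z\|/\ell^3$ over members of sizes $1\le\ell\le R$. It is finite. Suppose that the hypotheses hold for $\ell>\ell_0$. By (5) and (6), a member of size $\ell_0<\ell\le R$ has norm at most $(C+\kappa_R/2)\ell^3$. Hence $\kappa_R\le\max(\kappa_{\ell_0},2C)$ for all $R$. ∎

In our applications, the size of a cycle is the total size of its blocks after the operations. The finiteness assumption then follows from equivariance.

**Lemma 8.** *Any two realizations of the same sequence of operations that have the same ends are related by $\approx$.*

**Proof.** Join corresponding intermediate arrangements by block paths. The difference of the two realizations is then a sum of closed block paths and of one cycle
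$$P[u]+\gamma'-P[u']-\gamma\tag{7}$$
for each operation $P$. Here $\gamma$ is a block path from $u$ to $u'$, and $\gamma'$ is one from $Pu$ to $Pu'$.

Call (7) *elementary* if there is just one spectator. For elementary cycles we fix the patterns of $\gamma$ and $\gamma'$ once and for all.

Suppose that there are $k$ spectators. The ready arrangements correspond to the arrangements of the spectators on four stacks for a merge, and on three stacks for a lift. So we can pass from $u$ to $u'$ by at most $d(k)$ moves of a single spectator. During each move, the other spectators can be regarded as part of the base. By Lemma 6, we obtain:

$(*)$ Up to $\approx$, the cycle (7) is a sum of at most $d(k)$ averages of elementary cycles. Each involves only the operation $P$ and one spectator.

It remains to bound elementary cycles. First let $P$ be a merge, and expand both realizations in (7). We get two realizations of the same $m$ small merges. Each of these merges has at most $3m$ spectators, all of size at most $s$. By $(*)$, the norm of the cycle is at most $C\ell^3$ plus the expected sum of the norms of at most $m\,d(3m)$ elementary merge cycles. Their sizes are at most $\min(\ell,2s)$. Lemma 7 gives the required bound for merges.

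Now let $P=L(p,a)$. If $a=1$, then (7) is a closed block path, and Lemma 6 applies. If $a\ge2$, expand again. We get at most $m$ small lifts followed by merges. The merges contribute $O(\ell^3)$ by the previous case. Each small lift has at most $2m$ spectators, all of size at most $s$. So $(*)$ and Lemma 7 apply once more. ∎

Call two sequences of operations *equivalent* if their realizations with common ends are related by $\approx$. By Lemma 8, this does not depend on the chosen realizations.

Two operations applicable to the same configuration are *independent* if they are merges of disjoint pairs, or a merge and a lift, or lifts from different stacks.

**Lemma 9.** *a) If $P$ and $P'$ are independent, then the sequences $P,P'$ and $P',P$ are equivalent.*

*b) Any two sequences of merges that unite a given collection of blocks into one block are equivalent.*

*c) The lift $L(p,a+b)$ is equivalent to $L(p,a),L(p,b)$ followed by a merge of the two new blocks.*

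**Proof.** By Lemma 8, blocks that take no part in a relation may be left at the bottom of a stack from which nothing is lifted. They can then be regarded as part of the base. For each kind of relation, fix the patterns of two realizations without such blocks. Their differences form a family $\mathcal F$ to which we shall apply Lemma 7. Using the relation inside a longer sequence changes a realization, up to $\approx$, by an average of members of $\mathcal F$.

a) We use induction on the number of lifts among $P$ and $P'$. Expand both sides. To pass from one expanded sequence to the other, exchange each operation coming from $P$ with each operation coming from $P'$. All these pairs are independent.

At most $m^2$ exchanges involve two small operations. These are relations of the original kind, of size at most $\min(\ell,2s)$. Every other exchange involves a merge from the expansion of a lift. Such a relation contains fewer lifts, so it costs $O(\ell^3)$ by induction. Since $m^2\le m\,d(3m)$, Lemma 7 applies.

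b) Fix the two patterns of merges, and expand both sides with the same digits. Merges with different digits are independent. By a), we may group the merges on each side according to their digits. Now pass from one side to the other, one digit at a time. This uses $m$ relations of the original kind, each of size at most $\min(\ell,s)$. Lemma 7 applies.

c) Put $\ell=a+b$. Consider sequences that lift the top $\ell$ items of stack $p$ in several portions and merge them into one block. By a) and b), such a sequence is determined up to equivalence by its set of cut points in $[0,\ell]$.

Expand the lifts on the two sides of c). We obtain sets $R$ and $R'$ with at most $m$ and $2m$ interior cut points. In both sets, the gaps have length at most $\lceil\ell/m\rceil$. Adding one cut point is a relation of kind c) of size at most $\lceil\ell/m\rceil$, together with applications of a) and b). We can reach $R\cup R'$ from both $R$ and $R'$ with at most $3m$ such additions in total. Lemma 7 applies. ∎

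**Lemma 10.** *For $n=4$, a coherent family of standard chains exists.*

**Proof.** Let $\beta\le\beta'$, and regard the hand of $\beta$ as one block. Make one lift from each stack on which $\beta$ and $\beta'$ differ, so that the base becomes $\beta'$. Then merge all the blocks. Let $\mu(\beta,\beta')$ be a realization of this sequence from $\langle\beta\rangle$ to $\langle\beta'\rangle$. It involves only states $x\le\beta'$.

The chain $\mu(\beta,\beta')+\mu(\beta',\beta'')$ realizes a sequence of at most eight lifts and eight merges. By Lemma 9a), we may put all lifts first and group them by stacks. By Lemma 9a) and b), we may further arrange that two blocks lifted from the same stack are merged immediately after their lifts. Lemma 9c) replaces each such triple of operations by a single lift. The resulting sequence is equivalent to the one defining $\mu(\beta,\beta'')$, again by a) and b).

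Only a bounded number of blocks and relations has been used. So (3) holds with $e=3$. ∎

Lemmas 2, 3 and 10 prove Theorem 1 for $H_4$.

Our fillings use fractional coefficients already in Lemma 4. With labelled items, the hexagon in its proof is not closed: it exchanges two items, and only its second power is a loop. We do not know whether this can be avoided at the cost of a constant factor, that is, whether the ordinary Dehn functions of $H_3$ and $H_4$ are also quartic and cubic. By Theorem 1, a larger lower bound for them cannot be obtained by evaluating real 1-cochains with bounded coboundary on loops.
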